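# Reentrance of the ferromagnetic boundary at positive temperature in cubic-lattice Ising spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the low-temperature boundary of the ferromagnetic phase of nearest-neighbor Ising spin glasses on the cubic lattice. For the ±J model with an arbitrarily small fraction of missing bonds, we prove that the boundary is strictly reentrant, $p_c(T)>p_M$, at a dense set of temperatures. No part of it is therefore a vertical segment below the multicritical point M. For the same model, and for the undiluted Gaussian model, we also strengthen Nishimori's inequality at every temperature $T\ne T_M$. Magnetic correlations in a system of size $L$ are bounded by those on the Nishimori line at a lower bias, and the shift of the bias vanishes more slowly than any power of $L$. Consequently, power-law critical behavior implies strict reentrance along the whole line.

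## I. INTRODUCTION

Ising spin glasses with a ferromagnetic bias are among the simplest systems in which magnetic order competes with frustration. We consider the Edwards-Anderson Hamiltonian [1]

$$
\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y,\qquad \sigma_x=\pm1, \tag{1}
$$

on the cubic lattice, with independent quenched couplings. Its paramagnetic, ferromagnetic and glassy phases are believed to meet at a multicritical point M on the Nishimori line. Gauge symmetry excludes ferromagnetism at every temperature if the bias is weaker than at M [2]. The ferromagnetic-glassy (FG) line is therefore either vertical or reentrant. In the second case, cooling at fixed disorder can destroy ferromagnetic order.

Arguments for a vertical line were given by Nishimori [3] and Kitatani [4], but simulations favor reentrance. For the cubic-lattice ±J model with a fraction $p$ of positive bonds, Ceccarelli, Pelissetto and Vicari [5] found $p_c=0.7705(2)$ at $T=1$ and $p_c=0.7729(2)$ at $T=0.5$, compared with $p_M=0.76820(4)$ [6]. They obtained the exponents $\nu=0.96(2)$ and $\eta=-0.39(2)$, and they expected the same picture for other bond distributions, including the Gaussian one. Their evidence comes from two temperatures and sizes $L\le20$. Similar numerical results exist in two dimensions [7].

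The analytic results concern other geometries. Carlson et al. [8] found a reentrant bifurcation on the Bethe lattice, and Nishimori [9] derived reentrance in fully connected multispin models by the replica method. The closest rigorous work is that of Pei [10]. He proved that the boundary is vertical in the Sherrington-Kirkpatrick model and reentrant in the multispin models. He also gave a computer-assisted proof of reentrance, at one disorder strength, on a square lattice whose bonds are replaced by large series-parallel graphs. As he notes, these results say nothing about hypercubic lattices.

In this paper we treat the cubic lattice itself, with two bond distributions. The first is the bond-diluted ±J distribution (see, e.g., Ref. [11]),

$$
P(J)=\rho\,\delta(J)+(1-\rho)\,[\,p\,\delta(J-1)+(1-p)\,\delta(J+1)\,], \tag{2}
$$

where $\rho>0$ may be arbitrarily small. The second is the Gaussian distribution

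$$
P(J)=(2\pi)^{-1/2}e^{-(J-J_0)^2/2}. \tag{3}
$$

For (2) we prove, with no scaling assumption, that $p_c(T)>p_M$ at an explicit dense set of temperatures. For both distributions we prove a finite-size inequality at every $T\neq T_M$. Under standard scaling assumptions, stated in Sec. III F, it gives strict reentrance at all $0<T<T_M$. This includes the neighborhood of M, where the effect is hardest to measure. Our method does not cover $\rho=0$, the case simulated in Ref. [5].

The idea is as follows. Magnetic correlations are bounded by the information that the couplings carry about a hidden gauge [2,12]. We perturb the disorder distribution on rare chains of bonds so that the Gibbs measure at temperature $T$ is unaffected, exactly or to very high accuracy, while this information decreases. We then show that the loss exceeds that caused by a uniform decrease of the bias. This last step adapts the enhancement method of Aizenman and Grimmett [13]. It uses variations of the information with respect to single bonds, as in Ref. [14].

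Section II defines the observables and recalls the gauge representation. Section III states and derives the results from a comparison inequality, which is proved in the Appendix. Section IV contains our conclusions.

## II. MODELS AND OBSERVABLES

We use $L^3$ lattices with periodic boundary conditions and set $\beta=1/T$. We measure the bias by $h=\frac12\ln[p/(1-p)]>0$ for (2), at fixed $\rho$, and by $h=J_0>0$ for (3). In both cases $P(-J)=e^{-2hJ}P(J)$, and the Nishimori line is $\beta=h$. We define

$$
G(x,y;h,\beta)=[\langle\sigma_x\sigma_y\rangle],\qquad \chi(h,\beta;L)=\sum_yG(0,y;h,\beta),
$$

where square brackets denote the disorder average. The same quantities at $\beta=h$ are written $G_N(x,y;h)$ and $\chi_N(h;L)$.

A point is *ferromagnetic* if $\limsup_{L\to\infty}\chi/L^3>0$. Let $h_c(T)$ be the infimum of the ferromagnetic values of $h$ at temperature $T$. Let $h_M=1/T_M$ be the corresponding infimum along the Nishimori line. For (2), these values define $p_c(T)$ and $p_M$. We assume throughout that the Nishimori line has a transition, $0<h_M<\infty$. This is standard for (3) and for (2) with small $\rho$; see Refs. [14,15].

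We need the gauge argument for an arbitrary joint distribution $\mathsf P$ of the couplings. Let $\tau_x=\pm1$ be independent uniform signs, independent of $J$. Write $\tau_e$ for the product of $\tau$ over the endpoints of a bond $e$, and call $K_e=J_e\tau_e$ the *observation* on $e$. For fixed sites $x\ne y$, set

$$
X=\tau_x\tau_y,\qquad g=\mathbb E[X\mid K],\qquad F(\mathsf P)=\mathbb E\,g^2 .
$$

A gauge transformation gives $\langle\sigma_x\sigma_y\rangle_J=X\langle\sigma_x\sigma_y\rangle_K$. Hence, at every temperature,

$$
\big|[\langle\sigma_x\sigma_y\rangle]\big|=\big|\mathbb E\big[g\,\langle\sigma_x\sigma_y\rangle_K\big]\big|\le F(\mathsf P)^{1/2}. \tag{4}
$$

For independent couplings with $P(-J)=e^{-2hJ}P(J)$, the law of $\tau$ given $K$ is the Gibbs measure at $\beta=h$. Then $F=\mathbb E[Xg]=G_N$, and (4) becomes Nishimori's inequality

$$
|G(x,y;h,\beta)|\le G_N(x,y;h)^{1/2}. \tag{5}
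$$

For (2) and (3), observations at a smaller bias can be generated from those at a larger bias by adding noise. Thus $G_N$ is nondecreasing in $h$, and (5) gives $h_c(T)\ge h_M$.

## III. COMPARISON WITH THE NISHIMORI LINE

### A. Main results

Let $\ell(\vartheta)=\ln\cosh2\vartheta$. This function is strictly convex and $\ell(0)=0$, so $\ell(\vartheta)/\vartheta$ increases strictly and continuously from 0 to 2. The set

$$
\mathcal T=\{\,T>0:\ \ell(\vartheta)/\vartheta\ \text{is rational for}\ \vartheta=-\ln\tanh(1/T)\,\}
$$

is therefore dense in $(0,\infty)$.

**Theorem 1.** *For the distribution (2), $p_c(T)>p_M$ at every $T\in\mathcal T$ with $T\ne T_M$.*

**Theorem 2.** *Consider (2) or (3), and fix any $T>0$ with $T\ne T_M$. There is $\delta>0$ such that, for every $b>0$, there is a constant $C$ with the following property. For all large $L$, all $x,y$, and $|h-h_M|\le\delta$,*

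$$
|G(x,y;h,\beta)|\le\big[\,2\,G_N(x,y;h-\varepsilon_L)\,\big]^{1/2}+L^{-b}. \tag{6}
$$

*Here $\varepsilon_L=\exp(-C\sqrt{\ln L})$ for (2), and $\varepsilon_L=(\ln L)^{-C}$ for (3).*

Below, $C$ and $c$ denote positive constants whose values may change from line to line.

### B. Chains and a comparison inequality

We use a class of distributions that includes (2). A family $P_h$, with $h\in\mathcal I=[h_1,h_2]\subset(0,\infty)$, is *admissible* with constants $A,j,\omega>0$ if

$$
P_h(dJ)=e^{hJ}w_h(|J|)\,\lambda(dJ)
$$

for a symmetric measure $\lambda$ and a positive function $w_h$, and if

$$
|\partial_h\ln w_h|\le A,\qquad \int e^{(4h_2+1)|J|}P_h(dJ)\le A,\qquad P_h(\{0\}),\,P_h(\{\pm j\})\ge\omega .
$$

The distribution (2) is admissible with $j=1$ on every such interval.

For an integer $\bar R\ge1$, define the *core* and its two *ports* by

$$
I=\{1,\dots,\bar R\}\times\{0,1\}^2,\qquad a=(0,0,0),\qquad a'=(0,0,1).
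$$

For integers $N\ge0$ and $4N+1\le R\le\bar R$, the *chain* $\Gamma(R,N)$ is built as follows. Start from the hairpin path $a\to(R,0,0)\to(R,0,1)\to a'$. For $i=1,5,\dots,4N-3$, replace the segment from $(i,0,0)$ to $(i+4,0,0)$ by four elements in series:

1. the unit square with opposite corners $(i,0,0)$ and $(i+1,1,0)$;
2. the bond from $(i+1,1,0)$ to $(i+2,1,0)$;
3. the unit square with opposite corners $(i+2,1,0)$ and $(i+3,0,0)$;
4. the bond from $(i+3,0,0)$ to $(i+4,0,0)$.

The chain consists of $2R+1-2N$ single bonds and $2N$ squares in series. All its sites other than the ports lie in $I$.

Give every bond of the chain the coupling $j$, and put $e^{-\vartheta}=\tanh\beta j$. A square has correlation $1/\cosh2\vartheta$ between opposite corners. The correlation between the ports of the isolated chain is therefore

$$
t(\beta)=\exp\big[-(2R+1-2N)\,\vartheta-2N\,\ell(\vartheta)\big]. \tag{7}
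$$

Finally, for $|u|\le1$ and $|\theta|<1$, define

$$
\phi_u(\theta)=\frac{d}{d\theta}\,\frac{\theta^2}{1-u^2\theta^2}=2\sum_{m\ge0}(m+1)\,u^{2m}\theta^{2m+1}. \tag{8}
$$

**Proposition.** *Let $P_h$ be admissible. Let $\Gamma_0,\dots,\Gamma_n$ be distinct chains with $R\le\bar R$ and correlations $t_i$, and let $|c_i|\le1$. Put*

$$
\Lambda=\sum_{r=1,3,5,\dots}\Big|\sum_ic_i\,t_i(\beta)^r\Big|,
$$

*and suppose that, for some $0<\Delta\le1$,*

$$
\sum_ic_i\,\phi_u\big(t_i(h)\big)\ge\Delta\qquad\text{for all }|u|\le1. \tag{9}
$$

*There is a constant $C$, depending only on $A$, $j$ and $\mathcal I$, such that*

$$
|G(x,y;h,\beta)|\le\big[\,2\,G_N(x,y;h-\varepsilon)\,\big]^{1/2}+L^3\Lambda \tag{10}
$$

*whenever $L\ge C\bar R$, $0<\varepsilon\le\Delta^2(\omega/C)^{C\bar R}$, and $h,\,h-\varepsilon\in\mathcal I$.*

Here $\Lambda$ bounds the effect of our perturbation on the Gibbs measure, and $\Delta$ measures the loss of information. It remains to choose chains for which $\Lambda$ is much smaller than $\Delta$.

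### C. Strict reentrance at a dense set of temperatures

We prove Theorem 1. Let $T\in\mathcal T$. Choose an integer $N\ge1$ such that $m=N[1-\ell(\vartheta)/\vartheta]$ is an integer, and note that $|m|<N$. Take

$$
\Gamma_0=\Gamma(4N+1,N),\qquad \Gamma_1=\Gamma(4N+1-m,0). \tag{11}
$$

By (7), $t_0(\beta)=t_1(\beta)$. Since $\ell(\vartheta)/\vartheta$ is strictly monotonic, the two correlations differ at every other inverse temperature.

Choose $\mathcal I$ with $h_M$ in its interior and $\beta\notin\mathcal I$. Take $(c_0,c_1)=\pm(1,-1)$, with the sign of $t_0(h)-t_1(h)$. Then $\Lambda=0$. Since $\phi_u'\ge2$, condition (9) holds with

$$
\Delta=\min\Big\{1,\ 2\min_{h\in\mathcal I}|t_0(h)-t_1(h)|\Big\}>0 .
$$

The Proposition thus applies with an $\varepsilon>0$ that is independent of $L$ and of $h$ near $h_M$. Averaging (10) over $y$ and using the Cauchy-Schwarz inequality gives

$$
\chi(h,\beta;L)/L^3\le\big[\,2\,\chi_N(h-\varepsilon;L)/L^3\,\big]^{1/2}.
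$$

For $h_M\le h\le h_M+\varepsilon/2$, the right-hand side tends to zero. Smaller values of $h$ are covered by (5). Hence $h_c(T)\ge h_M+\varepsilon/2$. ∎

Suppose in addition that $T<T_M$, and take $h<\beta$ in the interval $(h_M,h_M+\varepsilon/2)$. The system is then paramagnetic at high temperature, ferromagnetic at the temperature $1/h$, and not ferromagnetic at the lower temperature $T$.

### D. Arbitrary temperatures

We prove Theorem 2 for the distribution (2). At a general temperature the exact coincidence (11) is unavailable. We use many chains instead and cancel their effects order by order, as in Richardson extrapolation.

For an integer $k\ge4$, take $\Gamma_i=\Gamma(1+ki,i)$ with $0\le i\le n$, so that $\bar R=1+kn$. Put $\vartheta=-\ln\tanh\beta$ and $\vartheta'=-\ln\tanh h$. By (7),

$$
t_i(\beta)=e^{-3\vartheta}z^i,\qquad t_i(h)=e^{-3\vartheta'}\zeta^i,
$$

where

$$
z=e^{-2[(k-1)\vartheta+\ell(\vartheta)]},\qquad \zeta=z^\alpha,\qquad
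\alpha=\frac{(k-1)\vartheta'+\ell(\vartheta')}{(k-1)\vartheta+\ell(\vartheta)} .
$$

Consider first $h=h_M$. As $k\to\infty$, $\alpha$ tends to $\vartheta'/\vartheta$. It never equals this limit, because $\ell(\vartheta')/\vartheta'\ne\ell(\vartheta)/\vartheta$. Hence $\alpha$ is not an integer for large $k$. Fix such a $k$, and take an interval $\mathcal I$ around $h_M$ on which $\alpha$ stays away from the integers.

Define

$$
\Pi(v)=\prod_{m=0}^{n-1}\big(v-z^{2m+1}\big),\qquad C_0=\prod_{m\ge0}\big(1+z^{2m+1}\big).
$$

Choose the $c_i$ by $\sum_ic_iv^i=\pm\Pi(v)/C_0$, with the sign of $\Pi(\zeta)$. Then $|c_i|\le1$.

For odd $r<2n$ we have $\Pi(z^r)=0$. For odd $r>2n$ we have $|\Pi(z^r)|\le\prod_{m<n}z^{2m+1}=z^{n^2}$. Therefore

$$
\Lambda\le z^{n^2}\sum_{r\ge1}e^{-3r\vartheta}\le Cz^{n^2}. \tag{12}
$$

On the other hand, uniformly in $n$ and $h\in\mathcal I$,

$$
|\Pi(\zeta)|=\zeta^n\prod_{m<n}\big|1-z^{2m+1-\alpha}\big|\ge c\,\zeta^n,
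$$

and, for every $r\ge3$,

$$
|\Pi(\zeta^r)|\le\zeta^{3n}\prod_{m<n}\big(1+z^{2m+1}\zeta^{-3}\big)\le C\zeta^{3n}.
$$

Inserting these bounds into the series (8) gives

$$
\sum_ic_i\,\phi_u\big(t_i(h)\big)\ge c\,\zeta^n-C\zeta^{3n}.
$$

Thus (9) holds with $\Delta=e^{-Cn}$ for all large $n$.

The Proposition now gives (10) with a shift $\varepsilon=e^{-Cn}$ and an error at most $CL^3z^{n^2}$. Taking $n$ of order $\sqrt{\ln L}$, with a sufficiently large coefficient, proves (6). ∎

### E. Gaussian couplings

The Gaussian distribution has no atoms, but we can introduce them with an exponentially small effect on the correlations.

Fix $\beta\ne h_M$ and an interval $\mathcal I$ around $h_M$ that excludes $\beta$. Choose $j>0$ so that $\ell(\vartheta)/\vartheta$ is rational for $\vartheta=-\ln\tanh\beta j$. Consider three disjoint intervals of half-width $r_0$ centered at $0$ and $\pm j$, where $2r_0<\pi/[4\max(\beta,h_2)]$. Let $d_0>0$ be the minimum of the standard Gaussian density on them.

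We modify the standard Gaussian measure $\lambda$ as follows. On each interval, subtract $d_0$ times Lebesgue measure, and add $d_0$ times the Gauss-Legendre quadrature measure with $2k+1$ nodes. The result $\lambda_k$ is positive and symmetric.

We use two standard properties of this quadrature [16]. It is exact for polynomials of degree at most $4k+1$. On $[-1,1]$, the weight of its central node is

$$
\Big[\sum_{m\le2k}\big(m+\tfrac12\big)\mathcal L_m(0)^2\Big]^{-1}\ge\frac{2}{(2k+1)^2},
$$

where $\mathcal L_m$ are the Legendre polynomials. The normalized distributions $P_h^{(k)}\propto e^{hJ}\lambda_k(dJ)$ are therefore admissible, with $A$ independent of $k$ and $\omega=c/k^2$.

As a function of one coupling $J$, with the others fixed and real,

$$
\langle\sigma_x\sigma_y\rangle=\frac{A_+e^{\beta J}+A_-e^{-\beta J}}{B_+e^{\beta J}+B_-e^{-\beta J}},\qquad |A_\pm|\le B_\pm .
$$

This function is analytic and bounded by $\sqrt2$ for $|\mathrm{Im}\,J|<\pi/(4\beta)$. Expand $e^{hJ}\langle\sigma_x\sigma_y\rangle$ about the center of each interval. By Cauchy's estimate on the disk of radius $2r_0$, the remainder after degree $4k+1$ is at most $C2^{-4k}$ on the interval. The same holds for $e^{hJ}$, which determines the normalization.

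Replacing $P_h$ by $P_h^{(k)}$ one bond at a time thus changes $G$ by at most $CL^32^{-4k}$. This also applies to $G_N$ at every bias in $\mathcal I$.

Now apply the Proposition to $P_h^{(k)}$ with the two chains (11). Here $\Lambda=0$, while $\bar R$ and $\Delta$ do not depend on $k$, so we may take $\varepsilon=k^{-C}$. Returning to the Gaussian distribution on both sides gives

$$
|G(x,y;h,\beta)|\le\big[\,2G_N(x,y;h-k^{-C})+CL^32^{-4k}\,\big]^{1/2}+CL^32^{-4k}.
$$

Taking $k$ equal to a sufficiently large multiple of $\ln L$ completes the proof of Theorem 2. ∎

### F. Consequences for finite-size scaling

The shift $\varepsilon_L$ is asymptotically larger than any critical window $L^{-1/\nu}$. This has the following consequence.

**Corollary.** *Consider (2) or (3), and suppose that the susceptibility diverges at most as a power along the Nishimori line:*

$$
\chi_N(h;L)\le C\,(h_M-h)^{-\gamma}\qquad\text{for all }L\text{ and }0<h<h_M. \tag{13}
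$$

*Then, at every $T>0$ with $T\ne T_M$,*

$$
\sup_{0<h\le h_M}\chi(h,\beta;L)\le L^{3/2+o(1)}. \tag{14}
$$

*In particular, if the transition at temperature $T$ has $\chi(h_c,\beta;L)\ge cL^{2-\eta}$ with $\eta<1/2$, then $h_c(T)>h_M$.*

*Proof.* For $h_M-\delta\le h\le h_M$, sum (6) over $y$ with $b=3$. This gives

$$
\chi\le\big[\,2L^3\chi_N(h-\varepsilon_L;L)\,\big]^{1/2}+1\le CL^{3/2}\varepsilon_L^{-\gamma/2}.
$$

For smaller $h$, use (5) and (13). Since $\varepsilon_L=L^{-o(1)}$, we obtain (14). This is incompatible with $\chi\ge cL^{2-\eta}$ for $\eta<1/2$. ∎

Hypothesis (13) is the usual scaling behavior at M, studied numerically in Ref. [6]. The estimate $\eta=-0.39(2)$ of Ref. [5], which is expected to be universal, lies far below $1/2$.

The restriction on $\eta$ disappears under a stronger standard hypothesis. If $G_N\le C\exp[-c\,(h_M-h)^{\nu_M}|x-y|]$ for $h<h_M$, summing (6) gives $\chi\le L^{o(1)}$ for $h\le h_M$. Any $\eta<2$ then implies strict reentrance.

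## IV. CONCLUSIONS

We have proved that the ferromagnetic boundary of the bond-diluted ±J model on the cubic lattice is strictly reentrant at a dense set of temperatures, however small the dilution. These temperatures accumulate both at $T=0$ and at M. The conjectured equality $p_c(T)=p_M$ thus fails in every temperature interval. To our knowledge, this is the first proof of positive-temperature reentrance for independent, identically distributed ±J or diluted ±J couplings on a hypercubic lattice.

At every $T\ne T_M$, and also for undiluted Gaussian couplings, we have proved the strengthened gauge inequality (6). It shows that reentrance and power-law criticality, which Ref. [5] reported as separate numerical findings, are linked. For these models, power-law behavior at M and on the FG line implies reentrance along the entire line.

Several questions remain open. Outside $\mathcal T$, and for Gaussian couplings, the strict inequality in infinite volume depends on the scaling hypotheses of Sec. III F. The undiluted ±J distribution is not covered, because it has no vanishing bonds and no continuous part from which to create them. Our lower bounds on $p_c-p_M$ are extremely small and do not replace numerical estimates. Finally, we neither determine the critical exponents nor prove that the low-temperature nonferromagnetic phase is glassy.

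## APPENDIX: PROOF OF THE PROPOSITION

Constants in this Appendix depend only on $A$, $j$ and $\mathcal I$. We take $x\ne y$, since (10) is trivial otherwise.

### 1. The perturbed distribution

Divide each lattice direction into at least three intervals. Their lengths are taken in $[\bar R+10,2\bar R+20)$ in the first direction and in $[10,20)$ in the other two. We call the resulting boxes *tiles*. In each tile $H$, place a translate of the core and its ports, with at least four layers of $H$ on every side.

We use the following notation.

- The *block* $B$ of $H$ is the set of bonds with an endpoint in the core.
- The *terminals* are the sites outside $H$ adjacent to $H$. They form six rectangular faces, whose union is $\partial H$.
- A *face bond* joins two adjacent terminals of the same face.
- $E(H)$ consists of the face bonds and all bonds with an endpoint in $H$.
- A tile is *regular* if it contains neither $x$ nor $y$.

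The set $E(H)$ contains $B$ and meets no other block. The sizes of $H$, $\partial H$ and $E(H)$ are at most $C\bar R$.

Let $\gamma_i^+$ be the block configuration equal to $j$ on $\Gamma_i$ and zero elsewhere. Let $\gamma_i^-$ be obtained from it by reversing the sign of the bond at $a$. In every regular tile, replace the product distribution $P_h^B$ of the block by

$$
P^B_{h,s}=P_h^B-\frac s2\sum_ic_i\big(\delta_{\gamma_i^+}-\delta_{\gamma_i^-}\big),\qquad 0\le s\le\omega^{|B|}. \tag{A1}
$$

This is a probability distribution, and its density relative to $P_h^B$ lies in $[1/2,3/2]$. Different blocks and the remaining bonds stay independent.

To estimate the effect on the Gibbs correlation, fix all couplings outside one block. Let $\langle\cdot\rangle_0$ be the thermal average with the block couplings set to zero, and put $U=\langle\sigma_a\sigma_{a'}\rangle_0$. For the configuration $\gamma_i^\pm$, summing over the core spins gives a weight proportional to $1\pm t_i(\beta)\sigma_a\sigma_{a'}$. The replacement (A1) therefore changes the average of $\langle\sigma_x\sigma_y\rangle$ by

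$$
-s\,\big(\langle\sigma_x\sigma_y\sigma_a\sigma_{a'}\rangle_0-U\langle\sigma_x\sigma_y\rangle_0\big)\sum_i\frac{c_i\,t_i(\beta)}{1-U^2t_i(\beta)^2}.
$$

The covariance has modulus at most 1. Expanding in powers of $U$ bounds the whole expression by $\Lambda$. We replace the blocks one at a time and then apply (4). Writing $\mathsf P_{h,s}$ for the perturbed distribution, we obtain

$$
|G(x,y;h,\beta)|\le F(\mathsf P_{h,s})^{1/2}+L^3\Lambda. \tag{A2}
$$

Fix $s_0=\Delta\,\omega^{|B|}/(C_1\bar R^2)$, where $C_1$ is a large constant. We must show that $F(\mathsf P_{h,s_0})\le2G_N(x,y;h-\varepsilon)$.

For this purpose we give each bond its own bias $h_e$ and each regular block its own parameter $s_H$. For $0\le r\le1$, set $s_H=(1-r)s_0$. Set $h_e=h-r\varepsilon$ on bonds with an endpoint in a regular tile, and $h_e=h$ on the other bonds. The estimates in the next three subsections hold along this path.

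### 2. Dependence on the bias

Fix a regular tile $H$. Let $Q$ denote expectation over $\tau$ conditional on the observations outside $E(H)$. Under $Q$, the signs in $H$ are uniform and independent of all other signs. Define

$$
g_0=Q(X),\qquad f(S)=Q\big[(X-g_0)\,\tau_S\big],\qquad D_H=\max_S|f(S)|,
$$

where $\tau_S=\prod_{q\in S}\tau_q$ and $S$ ranges over the subsets of $\partial H$ of even size.

Let $W_K$ be the density of the observations $K$ on $E(H)$ given $\tau$, relative to the product measure $\lambda$, averaged over the signs in $H$. It is an even function of the terminal signs. Put $Z_K=Q(W_K)$ and $Y_K=Q[(X-g_0)W_K]$. Bayes' formula gives $g=g_0+Y_K/Z_K$. Since $\int Y_K\,d\lambda=0$,

$$
F=\mathbb E\Big[g_0^2+\int\frac{Y_K^2}{Z_K}\,d\lambda\Big]. \tag{A3}
$$

For $e\in E(H)$, only $W_K$ depends on $h_e$. Expanding $W_K$ in the monomials $\tau_S$ gives

$$
|Y_K|\le2^{|\partial H|}D_H\max W_K,\qquad |\partial_{h_e}Y_K|\le2^{|\partial H|}D_H\max|\partial_{h_e}W_K|,
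$$

where the maxima are over the terminal signs. Consequently,

$$
\Big|\partial_{h_e}\frac{Y_K^2}{Z_K}\Big|\le3\cdot4^{|\partial H|}D_H^2\Big(\frac{\max W_K}{\min W_K}\Big)^2\max|\partial_{h_e}W_K| .
$$

The correction in (A1) does not depend on the bias. With products and sums over $e'\in E(H)$, we therefore have

$$
\frac{\max W_K}{\min W_K}\le3\,e^{2h_2\sum|K_{e'}|},\qquad
|\partial_{h_e}W_K|\le(A+|K_e|)\prod e^{h_{e'}|K_{e'}|}\,w_{h_{e'}}(|K_{e'}|).
$$

The exponential moment condition bounds the resulting integral by $C^{\bar R}D_H^2$. Hence

$$
|\partial F/\partial h_e|\le C^{\bar R}\,\mathbb E D_H^2,\qquad e\in E(H). \tag{A4}
$$

### 3. Dependence on the perturbation

Now condition on all observations outside the block $B$ of $H$. Let $g_B$ and $u$ be the conditional means of $X$ and $\tau_a\tau_{a'}$, and let $\kappa_H$ be their conditional covariance.

Let $\mathcal E_i$ be the event that the nonzero block couplings form exactly $\Gamma_i$, all have modulus $j$, and leave every square of the chain unfrustrated. These events are disjoint and gauge invariant. Their probabilities $\pi_i\ge\omega^{|B|}$ do not depend on $s_H$.

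On $\mathcal E_i$, let $\Sigma$ be the product of the signs of the couplings along a path from $a$ to $a'$ in the chain. It does not depend on the path, and $\Sigma(K)=\Sigma(J)\tau_a\tau_{a'}$. Gauge transformations in the core act transitively on the configurations in $\mathcal E_i$ with a given $\Sigma$. After averaging over the core signs, the only informative observation on this event is therefore $\Sigma(K)$.

The configurations in $\mathcal E_i$ are the gauge transforms of $\gamma_i^+$. In the unperturbed distribution they have the Boltzmann weights of the ferromagnetic chain, at inverse temperature equal to the bias. Thus

$$
\theta_i\equiv\mathbb E\big[\Sigma(J)\mid\mathcal E_i\big]=t_i(h-r\varepsilon)-s_Hc_i/\pi_i .
$$

On $\mathcal E_i$, the observation $\Sigma(K)=\pm1$ has conditional probability $(1\pm u\theta_i)/2$. It gives $g=g_B\pm\kappa_H\theta_i/(1\pm u\theta_i)$. The contribution of $\mathcal E_i$ to the conditional mean of $g^2$ is

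$$
\pi_i\Big[g_B^2+\kappa_H^2\,\frac{\theta_i^2}{1-u^2\theta_i^2}\Big].
$$

All other contributions are independent of $s_H$. It follows that

$$
-\partial F/\partial s_H=\mathbb E\Big[\kappa_H^2\sum_ic_i\,\phi_u(\theta_i)\Big].
$$

There are at most $\bar R^2$ chains, and $|\theta_i-t_i(h)|\le C\bar R\varepsilon+s_0\omega^{-|B|}$. Also, $t_i(h)\le\tanh h_2j<1$, so $\phi_u$ is uniformly Lipschitz in the relevant range. For sufficiently large $C_1$ and the allowed values of $\varepsilon$, condition (9) gives

$$
-\partial F/\partial s_H\ge\tfrac12\Delta\,\mathbb E\kappa_H^2. \tag{A5}
$$

### 4. Comparison of the two covariances

We show that

$$
\mathbb E\kappa_H^2\ge(\omega/C)^{C\bar R}\,\mathbb E D_H^2. \tag{A6}
$$

The method is to find local observations that transfer correlations between $X$ and the terminals to the ports.

Choose two opposite corner sites of $H$. A *link* is either a face bond, or a two-bond path that joins two terminals through one of these corners. We consider sets $\mathcal A$ of links with at most one link at each corner.

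Suppose that $K=j$ on the links in $\mathcal A$, and $K=0$ on all other bonds of $E(H)\setminus B$. These observations reweight $Q$ by

$$
W_{\mathcal A}=\prod_{l\in\mathcal A}(1+\theta_l\tau_l).
$$

Here $\tau_l$ is the product of the two terminal signs of the link, and $\tanh^2h_1j\le\theta_l\le\tanh h_2j$. We write $g_{\mathcal A}$ for the mean of $X$ and $\mathrm{Cov}_{\mathcal A}$ for covariances in the reweighted measure.

Choose a central terminal on each face. A *test* consists of a set $\mathcal A$ and two terminals $q,q'$, of one of two kinds:

- $\mathcal A$ contains only face bonds, and $qq'$ is a face bond;
- $\mathcal A$ is arbitrary, and $q,q'$ are the central terminals of two different faces.

Let $M$ be the maximum of $|\mathrm{Cov}_{\mathcal A}(X,\tau_q\tau_{q'})|$ over all tests.

*Realizing a test.* The graph $H\setminus I$ is a union of six thick overlapping slabs. Each slab is 3-connected and contains at most one of the chosen corners. Hence $H\setminus I$ is 2-connected, with or without these corners. In every test, $q$ and $q'$ have distinct neighbors in $H$. By Menger's theorem, two disjoint paths join $\{q,q'\}$ to $\{a,a'\}$ through $H\setminus I$. In tests of the second kind, they can be chosen to avoid the two corners.

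Set $K=j$ on these paths as well. Conditional on the observations outside $B$, the variables $\tau_e$ along the paths are independent of each other, of $X$, and of the terminal signs. Their means are $\tanh h_ej$. Hence

$$
|\kappa_H|\ge(\tanh h_1j)^{|H|}\,|\mathrm{Cov}_{\mathcal A}(X,\tau_q\tau_{q'})| .
$$

Given the observations outside $E(H)$, each such configuration has probability at least $\omega^{|E(H)|}$. Selecting a maximizing test gives $\mathbb E\kappa_H^2\ge(\omega/C)^{C\bar R}\,\mathbb EM^2$. It therefore suffices to prove $D_H\le C^{\bar R}M$.

*Sets even on each face.* Let $\partial\mathcal A$ be the set of terminals that meet an odd number of links in $\mathcal A$. We have

$$
\Big(\prod_{l\in\mathcal A}\theta_l\Big)\tau_{\partial\mathcal A}=\sum_{\mathcal B\subseteq\mathcal A}(-1)^{|\mathcal A\setminus\mathcal B|}\,W_{\mathcal B}. \tag{A7}
$$

Suppose that $\mathcal B$ contains only face bonds. Adding one more face bond $l$ changes $g_{\mathcal B}$ by at most $\theta_l|\mathrm{Cov}_{\mathcal B}(X,\tau_l)|/(1-\theta_l)\le CM$. Starting from the empty set, we obtain $|g_{\mathcal B}-g_0|\le C\bar RM$. Thus

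$$
\big|Q[(X-g_0)W_{\mathcal B}]\big|=Q(W_{\mathcal B})\,|g_{\mathcal B}-g_0|\le C^{\bar R}M .
$$

Let $\mathcal S_0$ be the family of sets having even intersection with every face. Each face is connected, so every $S\in\mathcal S_0$ equals $\partial\mathcal A$ for some set of face bonds. Equation (A7) gives $|f(S)|\le C^{\bar R}M$ on $\mathcal S_0$.

*The remaining even sets.* Number the faces so that 1, 2, 3 meet at the first chosen corner and 4, 5, 6 at the second. Consider, in order, the pairs

$$
(1,2),\quad(1,3),\quad(4,5),\quad(4,6),\quad(1,4).
$$

Let $\mathcal S_k$ be generated under symmetric difference by $\mathcal S_0$ and the pairs of central terminals of the first $k$ pairs of faces. Then $\mathcal S_5$ contains all even sets. Put $d_k=\max_{S\in\mathcal S_k}|f(S)|$.

For $k\le4$, every set in $\mathcal S_k$ has the form $\partial\mathcal A$, where all subsets of $\mathcal A$ also have boundary in $\mathcal S_k$. Indeed, at most one link at each corner is needed to fix the parities on the faces, and face bonds supply the rest.

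Let $q,q'$ be the central terminals of pair $k+1$. For $\mathcal B\subseteq\mathcal A$,

$$
Q\big[(X-g_0)\tau_q\tau_{q'}W_{\mathcal B}\big]=Q(W_{\mathcal B})\,\mathrm{Cov}_{\mathcal B}(X,\tau_q\tau_{q'})+(g_{\mathcal B}-g_0)\,Q(\tau_q\tau_{q'}W_{\mathcal B}).
$$

The first term has modulus at most $2^{|\mathcal B|}M$. The second has modulus at most $|Q[(X-g_0)W_{\mathcal B}]|\le2^{|\mathcal B|}d_k$. Using (A7) again, we find

$$
d_{k+1}\le C^{\bar R}(M+d_k).
$$

Five iterations give $D_H=d_5\le C^{\bar R}M$, which proves (A6).

### 5. Interpolation

Combining (A4), (A5) and (A6) along the path defined above, we obtain

$$
\frac{dF}{dr}\ge\sum_{H\ \mathrm{regular}}\Big[\tfrac12s_0\Delta\,(\omega/C)^{C\bar R}-\varepsilon\,|E(H)|\,C^{\bar R}\Big]\,\mathbb ED_H^2 .
$$

Every bracket is nonnegative if the constant in the Proposition is large enough. Thus $F(\mathsf P_{h,s_0})$ is at most the value of $F$ at $r=1$.

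At $r=1$ the couplings are independent. Their bias is $h-\varepsilon$, except on at most $C\bar R$ bonds that have no endpoint in a regular tile. We lower the bias on these bonds one at a time.

For such a bond $e$, let $\kappa$ be the covariance of $X$ and $\tau_e$ given all other observations. Formula (A3) applies with $E(H)$ replaced by the single bond $e$, and now

$$
Y_K=\kappa\,w_{h_e}(|K|)\sinh h_eK .
$$

Differentiation, as in subsection 2, gives $|\partial F/\partial h_e|\le C\,\mathbb E\kappa^2$. Keeping only the atom $K=j$ in (A3) gives $F\ge(\omega/C)\,\mathbb E\kappa^2$. Hence

$$
|\partial F/\partial h_e|\le CF/\omega .
$$

Lowering all the remaining biases by $\varepsilon$ therefore changes $F$ by a factor of at most $\exp(C\bar R\varepsilon/\omega)\le2$. The final distribution is homogeneous, with $F=G_N(x,y;h-\varepsilon)$. We conclude that

$$
F(\mathsf P_{h,s_0})\le2\,G_N(x,y;h-\varepsilon).
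$$

Together with (A2), this proves (10). ∎
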